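\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ppar}{${}$\par}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\depth}{depth}

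\title[An elementary proof of the threshold theorem for MZV's]{An elementary proof of the threshold theorem for multiple zeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thakur conjectured in 2009 that multiple zeta values in positive characteristic satisfy no linear relation over $\Fq$. Im, Kim and Ngo Dac showed that this is true in each weight up to $2q$, and that there is exactly one relation in weight $2q+1$. The known proofs depend on the Anderson--Brownawell--Papanikolas criterion, through the function field Zagier--Hoffman theorem.

We give a short proof whose only arithmetic input is Carlitz's formula for the sum of the reciprocals of the monic polynomials of a given degree. An elementary approximation lemma replaces the transcendence theory. The threshold comes from the fact that two occurrences of the word $hg^q$ cannot overlap.
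\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Euler's multiple zeta values} \ppar

The classical multiple zeta values (MZV's) are the real numbers
\[ \zeta(n_1,\dots,n_r)=\sum_{0<k_1<\dots<k_r} k_1^{-n_1}\cdots k_r^{-n_r} \qquad (n_i\ge1,\ n_r\ge2). \]
They satisfy many $\mathbb Q$-linear relations, beginning with Euler's $\zeta(1,2)=\zeta(3)$. Zagier \cite{Zag94} and Hoffman \cite{Hof97} proposed a dimension and a basis for their span in each weight. Brown \cite{Bro12} proved that Hoffman's family spans, but its linear independence is open.

\subsection{Multiple zeta values in positive characteristic} \ppar

Let $q$ be a prime power, $A=\Fq[\theta]$, $K=\Fq(\theta)$ and $K_\infty=\Fq(\!(1/\theta)\!)$, with $|\theta|=q$. A \emph{tuple} is a finite, possibly empty, sequence $\fs=(s_1,\dots,s_r)$ of positive integers. Its depth is $r$ and its weight is $w(\fs)=s_1+\dots+s_r$. Extending the zeta values of Carlitz \cite{Car35}, Thakur \cite{Tha04} attached to $\fs$ the MZV
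\[ \zeta_A(\fs)=\sum a_1^{-s_1}\cdots a_r^{-s_r}\in K_\infty, \]
summed over monic $a_1,\dots,a_r\in A$ with $\deg a_1>\dots>\deg a_r$. Its companion is the Carlitz multiple polylogarithm (CMPL)
\[ \Li(\fs)=\sum_{d_1>\dots>d_r\ge0}\ell_{d_1}^{-s_1}\cdots\ell_{d_r}^{-s_r}, \qquad \ell_d=\prod_{i=1}^d(\theta-\theta^{q^i}). \]
Linear relations can now be sought over $\Fq$ or over $K$.

\subsection{Linear independence over $\Fq$} \ppar

Over the smaller field, Thakur \cite{Tha09} expected none.

\begin{conjecture}[Thakur 2009] \label{conj: Thakur}
The values $\zeta_A(\fs)$ satisfy no nontrivial $\Fq$-linear relation.
\end{conjecture}

Im, Kim and Ngo Dac \cite{IKN26} disproved Conjecture \ref{conj: Thakur} and found the first weight in which it fails. Building on their work, Hu, Huang, Lai and Li \cite{HHLL26} determined the $\Fq$-linear relations in every weight, and Hu \cite{Hu26b} gave a second proof of that result.

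\subsection{Linear dependence over $K$} \ppar

For $w\ge1$, let $\cJ_w$ be the set of tuples of weight $w$ with all entries at most $q$ and last entry less than $q$. Todd \cite{Tod18} and Thakur \cite{Tha17} formulated analogues of the conjectures of Zagier and Hoffman: the $\zeta_A(\fs)$ with $\fs\in\cJ_w$ should be a basis of the $K$-span of the MZV's of weight $w$. Ngo Dac \cite{ND21} showed that they span. Their independence was proved by Im, Kim, Le, Ngo Dac and Pham \cite{IKLNDP24} and by Chang, Chen and Mishiba \cite{CCM23}, using the Anderson--Brownawell--Papanikolas (ABP) criterion \cite{ABP04} and a study of systems of Frobenius difference equations. Each of \cite{IKN26,HHLL26,Hu26b} takes this basis theorem as an input.

\subsection{Main results and ingredients of the proofs} \ppar

We give a self-contained proof of the three main theorems of \cite{IKN26}, for every $q$.

\begin{theoremx} \label{thm: A}
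The $\Fq$-linear relations among the MZV's of weight $2q+1$ form a space of dimension one, spanned by
\begin{align*}
&\zeta_A(q+2,q-1)+2\zeta_A(3,2q-2)+\zeta_A(q,2,q-1)+\zeta_A(q,1,1,q-1)\\
&+\zeta_A(q+1,1,q-1)+\zeta_A(2,q-1,1,q-1)+\zeta_A(2,q,q-1)+\zeta_A(2,1,2q-2)\\
&-\zeta_A(1,q-1,1,q)-\zeta_A(1,q,q)-\zeta_A(1,1,q-1,q)-\zeta_A(1,1,2q-1)=0.
\end{align*}
\end{theoremx}

\begin{theoremx} \label{thm: B}
For each $w\le 2q$, there is no nontrivial $\Fq$-linear relation among the MZV's of weight $w$.
\end{theoremx}

\begin{theoremx} \label{thm: C}
In each weight, the MZV's are obtained from the CMPL's by an invertible matrix over $\Fq$. In particular, the two families have the same $\Fq$-span.
\end{theoremx}

We keep the outline of \cite{IKN26}: pass to CMPL's, construct a nilpotent operator $\Ind$ on the space of relations, and bound its kernel. The last two steps carry the difficulty, and we simplify both.

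The construction of $\Ind$ is where the basis theorem is used in the earlier proofs. We need only the following statement.

\begin{theoremx} \label{thm: D}
The CMPL's $\Li(\fs)$ of weight $w$ such that no entry of $\fs$ is divisible by $q$ are linearly independent over $K$.
\end{theoremx}

This is the transcendental part of \cite{CCM23,IKLNDP24}. We prove it from scratch in about a page, with no $t$-motives and no transcendence criterion. The CMPL's are values of power series which become lacunary modulo $\theta$, and simultaneous Pad\'e approximation transfers the independence of the series to their values. The deformation is of the kind introduced by Denis \cite{Den06} in order to apply Mahler's method to Carlitz logarithms (see also \cite{Pel10,Est26}). Moving the point of evaluation towards $0$ is Mahler's idea, and the use of a determinant of approximants goes back to Hermite and Siegel. We do not know of an earlier proof of Theorem \ref{thm: D} along these lines.

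The kernel of $\Ind$ is bounded in \cite[\S5]{IKN26} by an analysis of five types of tuples, with further subcases. We change basis instead. In Gessel's fundamental basis \cite{Ges84}, indexed by words in two letters $g$ and $h$, the relevant leading terms correspond to words of length $w+1$ with a marked factor $hg^q$. Two of them can coincide only if a word contains this factor twice, which requires $w\ge 2q+1$.

The only arithmetic result that we quote is Carlitz's formula (\cite{Car35}; see also \cite[\S5.9]{Tha04})
\begin{equation} \label{eq: Carlitz}
\sum_{a\in A \text{ monic},\ \deg a=d}\frac1a=\frac1{\ell_d}\qquad(d\ge0).
\end{equation}
We do not treat $\Fq$-linear relations of weight greater than $2q+1$, for which we refer to \cite{HHLL26,Hu26b} and the appendix of \cite{IKN26}.

\subsection*{Plan of the paper} \ppar

Sections \ref{sec: C} and \ref{sec: D} prove Theorems \ref{thm: C} and \ref{thm: D}. Section \ref{sec: Ind} constructs $\Ind$, and Section \ref{sec: small} determines the relations among CMPL's of weight at most $2q+1$. Theorems \ref{thm: A} and \ref{thm: B} are deduced in Section \ref{sec: main}.

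\section{Proof of Theorem \ref{thm: C}} \label{sec: C}

In this section we fix notation and compare MZV's with CMPL's. The comparison is made in \cite[\S3]{IKN26} by means of product formulas for power sums, and is refined in \cite{Hu26a}. We read it off from Carlitz's classical generating series.

\subsection{CMPL's and quasi-symmetric functions} \ppar

Let $x_0,x_1,\dots$ be indeterminates. Put $[\emptyset]=1$ and
\[ [\fs]=\sum_{d_1>\dots>d_r\ge0}x_{d_1}^{s_1}\cdots x_{d_r}^{s_r}. \]
Let $\cH_w$ be the $\Fq$-vector space whose basis consists of the series $[\fs]$ of weight $w$. Sorting the terms of a product by the relative order of the indices shows that $\cH=\bigoplus_w\cH_w$ is a graded ring, the ring of quasi-symmetric functions. We write $f\mapsto[\fa,f]$ for the linear extension of the concatenation $[\fb]\mapsto[\fa,\fb]$.

For $f\in\cH$, let $f_{<d}$ be obtained from $f$ by keeping the $x_i$ with $i<d$ and setting the other variables to $0$. Define $f_{\le d}$, $f_{>d}$ and $f_{\ge d}$ in the same way. We denote by $\Li(f)$ and $\Si_{<d}(f)$ the values of $f$ and $f_{<d}$ at $x_i=1/\ell_i$. Thus $\Li([\fs])=\Li(\fs)$, and the space of $\Fq$-linear relations among CMPL's of weight $w$ is
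\[ \cR_w=\ker(\Li\colon\cH_w\to K_\infty). \]

\subsection{Power sums} \ppar

Let $S_d(k)$ be the sum of $a^{-k}$ over the monic $a$ of degree $d$. Let $S_{<d}(\fs)$ be the part of the series $\zeta_A(\fs)$ in which all degrees are less than $d$. Put $\sigma_d=\sum_{j<d}\ell_j^{1-q}$.

\begin{proposition} \label{prop: power sums} \ppar
\begin{enumerate}[\normalfont (1)]
\item For each tuple $\fs$ there is $f_\fs\in\cH_{w(\fs)}$, equal to $[\fs]$ plus a combination of lexicographically smaller tuples, such that $S_{<d}(\fs)=\Si_{<d}(f_\fs)$ for all $d\ge0$.
\item We have $S_d(k)=\ell_d^{-k}$ for $1\le k\le q$, and
\begin{equation} \label{eq: q+k}
S_d(q+k)=\ell_d^{-q-k}-k\,\ell_d^{-k-1}\sigma_d\qquad(0\le k\le q).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E_d(T)=T\prod(1-T/a)$, the product being over the nonzero $a\in A$ of degree less than $d$. This polynomial is $\Fq$-linear, since its roots are simple and form an $\Fq$-vector space. Hence, for $c\in\Fq^\times$, the product of the $1-T/a$ over the $a$ of degree $d$ with leading coefficient $c$ is $1-E_d(T)/(cE_d(\theta^d))$.

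Take $c=1$. The coefficient of $T$ gives $E_d(\theta^d)=\ell_d$ by \eqref{eq: Carlitz}, and the logarithmic derivative gives
\begin{equation} \label{eq: generating}
\sum_{k\ge1}S_d(k)T^{k-1}=\frac1{\ell_d-E_d(T)}=\sum_{j\ge1}\ell_d^{-j}E_d(T)^{j-1}.
\end{equation}
The product over all $c$ gives $E_{d+1}=E_d-\ell_d^{1-q}E_d^q$, that is,
\begin{equation} \label{eq: recursion}
E_d(T)=T-\sum_{j<d}\ell_j^{1-q}E_j(T)^q.
\end{equation}

(1) By \eqref{eq: recursion} and induction on $k$, the coefficient of $T^{k+1}$ in $E_d$ is $\Si_{<d}(c_k)$ for some $c_k\in\cH_k$ independent of $d$, with $c_0=1$. So \eqref{eq: generating} yields
\[ S_d(k)=\sum_{j=1}^k\ell_d^{-j}\Si_{<d}(c_{k,j}),\qquad c_{k,j}\in\cH_{k-j},\quad c_{k,k}=1. \]
Since $S_{<d}(k,\ft)=\sum_{i<d}S_i(k)S_{<i}(\ft)$, the elements defined by $f_\emptyset=1$ and $f_{(k,\ft)}=\sum_{j=1}^k[j,c_{k,j}f_\ft]$ have the required properties.

(2) By \eqref{eq: recursion}, $E_d\equiv T-\sigma_dT^q$ modulo $T^{2q}$. Substitute this in \eqref{eq: generating}.
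\end{proof}

Letting $d\to\infty$ in (1), we get $\zeta_A(\fs)=\Li(f_\fs)$. The matrix of $[\fs]\mapsto f_\fs$ is unitriangular, which proves Theorem \ref{thm: C}.

\section{Proof of Theorem \ref{thm: D}} \label{sec: D}

In this section we prove a version of Theorem \ref{thm: D} for power series, and then specialize it.

\subsection{A deformation of CMPL's} \ppar

Define elements of $A[[z]]$ by
\[ y_d(z)=\prod_{i=0}^{d-1}\frac{z^{q^i}}{1+\theta z^{q^i}},\qquad L_\fs(z)=\sum_{d_1>\dots>d_r\ge0}y_{d_1}(z)^{s_1}\cdots y_{d_r}(z)^{s_r}. \]
In these series the coefficient of $z^k$ has degree at most $k$ in $\theta$, so they converge for $|z|<1/q$. At the points $z_n=-\theta^{-q^{n+1}}$, $n\ge0$, we have
\begin{equation} \label{eq: values}
y_d(z_n)=\ell_n/\ell_{n+d}.
\end{equation}

\begin{lemma} \label{lem: functions}
The series $L_\fs$, where no entry of $\fs$ is divisible by $q$, are linearly independent over $A[z]$.
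\end{lemma}

\begin{proof}
Suppose that there is a nontrivial relation. After dividing by a power of $\theta$, we may assume that it stays nontrivial modulo $\theta$. Put $z=T^{q-1}$, so that $Ty_d\equiv T^{q^d}$ modulo $\theta$. Multiplying by a power of $T$, we get an identity
\[ \sum_\ft\mu_\ft(T)\sum_{e_1>e_2>\cdots\ge0}T^{t_1q^{e_1}+t_2q^{e_2}+\cdots}=0 \]
with nonzero $\mu_\ft\in\Fq[T]$, where $\ft$ runs over a finite nonempty set of tuples with no entry divisible by $q$. Fix $C\ge1$ with $q^C>\deg\mu_\ft+w(\ft)$ for all these $\ft$. Among them choose $\fs$ of maximal depth $r$, and choose a monomial $T^j$ occurring in $\mu_\fs$. Put
\[ d_i=2C(r+1-i),\qquad N=j+s_1q^{d_1}+\dots+s_rq^{d_r}. \]
We show that $T^N$ occurs only once in the identity, which is a contradiction.

Let $N=j'+\sum_k t_kq^{e_k}$ be any occurrence, with $j'\le\deg\mu_\ft$. In base $q$, the digit of $N$ in position $d_i$ is nonzero, because $q\nmid s_i$. Hence some $e_k$ lies in $(d_i-C,d_i]$. Indeed, otherwise $j'$ and the terms with $e_k\le d_i-C$ would sum to less than $q^{d_i}$, and all other terms would be divisible by $q^{d_i+1}$. By maximality of $r$, it follows that $\ft$ has depth $r$ and that $e_i\in(d_i-C,d_i]$ for all $i$.

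The nonzero digits of $s_iq^{d_i}$ and $t_iq^{e_i}$ now lie in the positions $(d_i-C,d_i+C)$, and those of $j$ and $j'$ in $[0,C)$. These ranges are disjoint, so $j'=j$ and $t_iq^{e_i}=s_iq^{d_i}$. As $q\nmid t_i$, we get $e_i=d_i$ and $\ft=\fs$.
\end{proof}

\subsection{An approximation lemma} \ppar

\begin{lemma} \label{lem: Pade}
Let $F_1,\dots,F_m\in A[[z]]$ converge near $0$ and be linearly independent over $A[z]$. Fix an integer $w\ge0$. Suppose that elements $c_{i,n}\in A$ satisfy
\[ \sum_{i=1}^m c_{i,n}F_i(z_n)=0,\qquad |c_{i,n}|=O(|z_n|^{-w})\qquad(n\to\infty). \]
Then $c_{1,n}=\dots=c_{m,n}=0$ for all large $n$.
\end{lemma}

\begin{proof}
For each $k\ge w$ there are $B_k\ne0$ and $R_{k,1},\dots,R_{k,m}$ in $A[z]$, all of degree at most $mk$, such that
\begin{equation} \label{eq: Pade}
B_kF_i\equiv R_{k,i}\pmod{z^{mk+k+1}}\qquad(1\le i\le m).
\end{equation}
Indeed, this imposes $mk$ homogeneous linear conditions on the $mk+1$ coefficients of $B_k$. For fixed $k$, consider
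\[ z_n^{-mk}\sum_i c_{i,n}R_{k,i}(z_n)=z_n^{-mk}\sum_i c_{i,n}\,(R_{k,i}-B_kF_i)(z_n). \]
The left side lies in $A$, since $1/z_n\in A$. The right side is $O(|z_n|^{k+1-w})$, so it tends to $0$. Therefore
\begin{equation} \label{eq: orthogonal}
\sum_i c_{i,n}R_{k,i}(z_n)=0\qquad\text{for all } n\ge n_0(k).
\end{equation}

The vectors $(R_{k,i})_i$ with $k\ge w$ span $K(z)^m$. Otherwise some nonzero $(\lambda_i)\in A[z]^m$ would be orthogonal to all of them. Since $B_k$ vanishes at $0$ to order at most $mk$, \eqref{eq: Pade} would then give $\sum_i\lambda_iF_i\equiv0$ modulo $z^{k+1}$ for every $k\ge w$, contrary to the independence of the $F_i$.

Choose $m$ of these vectors with nonzero determinant. This determinant is a polynomial in $z$, so it does not vanish at $z_n$ for large $n$. The corresponding $m$ equations \eqref{eq: orthogonal} give the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm: D}} \ppar

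Suppose that $\sum_\fs c_\fs\Li(\fs)=0$ with $c_\fs\in A$, the sum being over the tuples in the theorem. In the series $\Li(\fs)$, separate the indices that are at least $n$ from the others. By \eqref{eq: values},
\[ \ell_n^w\Li(\fs)=\sum_{\fs=(\fa,\fb)}L_\fa(z_n)\cdot\ell_n^{w(\fb)}\Si_{<n}([\fb]). \]
The factor $\ell_n^{w(\fb)}\Si_{<n}([\fb])$ lies in $A$, because $\ell_d$ divides $\ell_n$ for $d<n$. Its absolute value is at most $|\ell_n|^w\le|z_n|^{-w}$.

Thus $\sum_\fa c_{\fa,n}L_\fa(z_n)=0$ with $c_{\fa,n}\in A$ and $|c_{\fa,n}|=O(|z_n|^{-w})$. Here $\fa$ runs over the tuples of weight at most $w$ with no entry divisible by $q$, and $c_{\fa,n}=c_\fa$ when $w(\fa)=w$. By Lemmas \ref{lem: functions} and \ref{lem: Pade}, every $c_\fs$ is zero. \qed

\section{A weight-preserving operator} \label{sec: Ind}

In this section we construct the operator $\Ind$ of \cite[\S4]{IKN26} in any weight $w\ge1$. The relations \eqref{eq: carry} and the order on tuples come from that paper. The relations are called carry relations in \cite{HHLL26}, and the maps $U,V$ are denoted by $\mathcal L,\mathcal H$ in \cite{Hu26b}.

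\subsection{The fundamental relation} \ppar

Put
\[ P=[q-1],\qquad u_d=x_d^q,\qquad v_d=x_{d+1}P_{\le d}. \]
The identity $(\theta-\theta^{q^{d+1}})-(\theta-\theta^{q^d})^q=\ell_1$ gives, by induction on $d$,
\[ \sum_{j\le d}\ell_j^{1-q}=\frac{\ell_{d+1}}{\ell_1\ell_d^q}. \]
In other words, $u_d=\ell_1v_d$ at $x_i=1/\ell_i$. This is Thakur's fundamental relation \cite{Tha09}.

Let $\cX_w=\bigoplus_{i+j=w-q}\cH_i\otimes\cH_j$, which is zero for $w<q$. Define linear maps $U,V\colon\cX_w\to\cH_w$ by
\begin{align*}
U(a\otimes b)&=\sum_{d\ge0}a_{>d}\,u_d\,b_{\le d},\\
V(a\otimes b)&=\sum_{d\ge0}a_{>d}\,v_d\,b_{\le d}=\sum_{d\ge0}a_{\ge d}\,x_d\,(Pb)_{<d}.
\end{align*}
They take values in $\cH_w$, since
\begin{align}
U([\fa]\otimes[\fb])&=[\fa,q+b_1,b_2,\dots]+[\fa,q,\fb], \label{eq: U}\\
V([\fa]\otimes[\fb])&=[\fa^+,P\cdot[\fb]]+[\fa,1,P\cdot[\fb]]. \label{eq: V}
\end{align}
Here $\fa^+$ is $\fa$ with its last entry increased by $1$. The first term of \eqref{eq: U} is omitted if $\fb=\emptyset$, and that of \eqref{eq: V} if $\fa=\emptyset$. By the fundamental relation,
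\begin{equation} \label{eq: carry}
\Li(U\xi)=\ell_1\Li(V\xi)\qquad(\xi\in\cX_w).
\end{equation}

\subsection{The (depth, lex)-order} \ppar

Order the tuples of weight $w$ first by depth and then lexicographically. A tuple $\fs\notin\cJ_w$ of weight $w$ is uniquely of the form $(\fa,q+b_1,b_2,\dots)$ with $\fb$ a nonempty tuple, or of the form $(\fa,q)$, where in both cases the entries of $\fa$ are at most $q$. In the second case put $\fb=\emptyset$. Let $\xi_\fs=[\fa]\otimes[\fb]$, and let $\cY_w\subset\cX_w$ be the span of the $\xi_\fs$.

Every tuple in $P\cdot[\fb]$ has depth at least $\max(1,\depth\fb)$. So \eqref{eq: U} and \eqref{eq: V} show:
\begin{enumerate}[\normalfont (i)]
\item $U\xi_\fs$ is $[\fs]$ plus a combination of greater tuples;
\item every tuple in $V\xi_\fs$ is greater than $\fs$ and has first entry at most $q+1$.
\end{enumerate}
By (i), $U$ is injective on $\cY_w$, and $U\cY_w$ has codimension $\#\cJ_w$ in $\cH_w$.

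\begin{lemma} \label{lem: inclusion}
We have $\cR_w\subset U\cY_w$.
\end{lemma}

\begin{proof}
Let $W$ be a complement of $U\cY_w+\cR_w$ in $\cH_w$. It suffices to show that $\dim W\ge\#\cJ_w$. Let $M$ be the $K$-span of $\Li(W)$, and let $Z$ be the image of $\Li(\cH_w)$ in the $K$-vector space $K_\infty/M$. By \eqref{eq: carry}, $\ell_1^{-1}Z\subset Z$. Since $Z$ is finite and $\ell_1$ is not a root of unity, $Z=0$. Thus $M$ contains every CMPL of weight $w$.

By Theorem \ref{thm: D}, $\dim W$ is therefore at least the number of tuples of weight $w$ with no entry divisible by $q$. As in \cite[\S2.1]{CCM23}, these are in bijection with $\cJ_w$: replace each entry $mq+n$, where $0<n<q$, by $m$ entries $q$ followed by $n$.
\end{proof}

\begin{remark}
By the lemma and (i), we may take for $W$ the span of the $[\fs]$ with $\fs\in\cJ_w$. For these tuples $\Li(\fs)=\zeta_A(\fs)$ by Proposition \ref{prop: power sums}(2). So the argument above, with Theorem \ref{thm: C}, also reproves the basis theorem of \cite{ND21,CCM23,IKLNDP24}.
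\end{remark}

\subsection{An operator on $\Fq$-linear relations} \ppar

By Lemma \ref{lem: inclusion}, each $f\in\cR_w$ equals $U\xi$ for a unique $\xi\in\cY_w$. We put $\Ind(f)=V\xi$.

\begin{proposition} \label{prop: Ind}
The map $\Ind$ is a nilpotent endomorphism of $\cR_w$. Its kernel is contained in $U(\ker V)$, and its image involves only tuples with first entry at most $q+1$.
\end{proposition}

\begin{proof}
It preserves $\cR_w$ by \eqref{eq: carry}. If $f\ne0$, then by (i) and (ii) every tuple in $\Ind(f)$ is greater than the least tuple in $f$. Hence $\Ind$ is nilpotent. The claim about the kernel holds by definition, and the claim about the image follows from (ii).
\end{proof}

\section{Linear relations of weights up to $2q+1$} \label{sec: small}

The goal of this section is the analogue of Theorems \ref{thm: A} and \ref{thm: B} for CMPL's. The relation found in \cite{IKN26} is
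\begin{align*}
Q={}&[q+2,q-1]+[q,2,q-1]+[q+1,1,q-1]+[q,1,1,q-1]\\
&-[1,q-1,1,q]-[1,q,q]-[1,1,q-1,q]-[1,1,2q-1]-[1,1,q,q-1].
\end{align*}

\begin{theorem} \label{thm: CMPL}
We have $\cR_w=0$ for $w\le2q$, and $\cR_{2q+1}=\Fq\,Q\ne0$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm: CMPL}: a basis of words} \ppar

Define operators on $\cH$ by
\[ g(f)=\sum_{d\ge0} x_df_{<d},\qquad h(f)=\sum_{d\ge0} x_df_{\le d},\qquad e=h-g. \]
Thus $g$ prefixes an entry $1$ to a tuple, and $e$ adds $1$ to the first entry of a nonempty tuple. Call a word in $g,h$ \emph{admissible} if it is empty or ends in $g$, and identify it with its value on $1\in\cH$. An admissible word of length $n$ is then the series
\begin{equation} \label{eq: word}
\sum x_{d_1}\cdots x_{d_n},
\end{equation}
where, for $i<n$, we require $d_i>d_{i+1}$ if the $i$-th letter is $g$, and $d_i\ge d_{i+1}$ if it is $h$.

Since $[\fs]=e^{s_1-1}g\cdots e^{s_r-1}g$, the $2^{n-1}$ admissible words of length $n\ge1$ span $\cH_n$. They are therefore a basis, namely the fundamental basis of \cite{Ges84}. We order words of equal length lexicographically with $g>h$. The \emph{leading word} of a nonzero element of $\cH_n$ is the greatest word occurring in it.

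\begin{lemma} \label{lem: leading}
For every admissible word $b$, the product $P\cdot b$ has leading word $g^{q-1}b$.
\end{lemma}

\begin{proof}
Comparing the index $j$ in $P=\sum_jx_j^{q-1}$ with the index $d$ in the definition of $g$ or $h$, we find
\[ P\cdot g(f)=g(Pf)+e^{q-2}hg(f),\qquad P\cdot h(f)=h(Pf)+e^{q-2}gh(f). \]
We use induction on the length of $b$, starting from $P=(h-g)^{q-2}g$. If $b=gb'$, then $g(Pb')$ has leading word $g^qb'=g^{q-1}b$, while all words in $e^{q-2}hb$ have $h$ in position $q-1$. If $b=hb'$, then $e^{q-2}gb$ has leading word $g^{q-1}b$, while all words in $h(Pb')$ begin with $h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: CMPL}: the kernel of $V$} \ppar

\begin{proposition} \label{prop: kernel}
The map $V\colon\cX_w\to\cH_w$ is injective for $w\le2q$. For $w=2q+1$ its kernel has dimension at most one.
\end{proposition}

\begin{proof}
The space $\cX_w$ has a basis of tensors $a\otimes b$ of admissible words. Let $\tilde a$ be $a$ with its last letter changed to $h$, or the empty word if $a$ is empty. By \eqref{eq: word},
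\[ V(a\otimes b)=\sum_d a_{\ge d}\,x_d\,(Pb)_{<d}=\tilde a\,g(Pb). \]
By Lemma \ref{lem: leading}, its leading word is $\tilde ag^qb$. The word $h\tilde a$ ends in $h$, so $h\tilde ag^qb$ is a word of length $w+1$ with a marked occurrence of $hg^q$. This word and its marked occurrence determine $a$ and $b$.

Two distinct occurrences of $hg^q$ in a word are disjoint. If $w\le 2q$, there is no room for two, so the leading words of the $V(a\otimes b)$ are distinct. If $w=2q+1$, the only word with two occurrences is $hg^qhg^q$, so the leading words are distinct once one basis vector is removed.
\end{proof}

Next we exhibit the kernel in weight $2q+1$ by reading one triple sum in two ways. This is a variant of the double counting in \cite[\S2.3]{HHLL26}.

\begin{lemma} \label{lem: kappa}
There is $\kappa\in\cX_{2q+1}$ with $V\kappa=0$ and $U\kappa=Q$.
\end{lemma}

\begin{proof}
Put $\kappa=1\otimes b-a\otimes1-[1,1]\otimes P$, where
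\[ a=\sum_{j\ge k}v_jx_k=[1,P\cdot[1]],\qquad b=\sum_{k>i}x_kv_i=[2,q-1]+[1,1,q-1]. \]
For fixed $j$ and for fixed $i$ respectively,
\[ b_{\le j}=\sum_{k,i:\ j\ge k>i}x_kv_i,\qquad a_{>i}+[1,1]_{>i}\,P_{\le i}=\sum_{j,k:\ j\ge k>i}v_jx_k. \]
Hence $V\kappa=\sum_{j\ge k>i}(v_jx_kv_i-v_jx_kv_i)=0$, and
\[ U\kappa=\sum_{j\ge k>i}(u_jx_kv_i-v_jx_ku_i)=U(1\otimes b)-V(1\otimes[1,q]). \]
By \eqref{eq: U} and \eqref{eq: V}, the two terms on the right give the two lines in the definition of $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: CMPL}: conclusion} \ppar

If $w\le2q$, then $\Ind$ is both nilpotent and injective by Propositions \ref{prop: Ind} and \ref{prop: kernel}. So $\cR_w=0$.

Let $w=2q+1$. The tuple $(q+2,q-1)$ has coefficient $1$ in $Q$. Thus $Q\ne0$, and by Proposition \ref{prop: Ind}, $Q$ is not in the image of $\Ind$. Lemma \ref{lem: kappa} and \eqref{eq: carry} give $Q\in\cR_w$. By Proposition \ref{prop: kernel}, $\ker V=\Fq\,\kappa$, so $\ker\Ind\subset\Fq\,Q$. The kernel and the image of $\Ind$ therefore meet only in $0$. A nilpotent operator with this property is zero, so $\cR_w=\ker\Ind=\Fq\,Q$. \qed

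\section{Proofs of Theorems \ref{thm: A} and \ref{thm: B}} \label{sec: main}

\subsection{Proof of Theorem \ref{thm: B}} \ppar

By Theorem \ref{thm: C}, the space of $\Fq$-linear relations among MZV's of weight $w$ is isomorphic to $\cR_w$. By Theorem \ref{thm: CMPL}, it is zero for $w\le2q$. \qed

\subsection{Proof of Theorem \ref{thm: A}} \ppar

For the same reason, the space of relations has dimension one in weight $2q+1$. The stated relation is nontrivial, as $\zeta_A(q+2,q-1)$ has coefficient $1$ in it. It remains to check that its left side equals $\Li(Q)$, which we do as in \cite[\S6]{IKN26}.

By Proposition \ref{prop: power sums}(2), $\Li(\fs)=\zeta_A(\fs)$ when all entries of $\fs$ are at most $q$. Eq.~\eqref{eq: q+k} with $k=q-2$ gives $S_d(2q-2)=\sigma_{d+1}^2-\sigma_d^2$, so $S_{<d}(2q-2)=\sigma_d^2$. With $k=2$, $k=1$ and $k=q-1$ it gives, respectively,
\begin{align*}
\Li(q+2,q-1)-\zeta_A(q+2,q-1)&=2\sum_d\ell_d^{-3}\sigma_d^2=2\zeta_A(3,2q-2),\\
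\Li(q+1,1,q-1)-\zeta_A(q+1,1,q-1)&=\sum_{d>j}\ell_d^{-2}\sigma_d\,\ell_j^{-1}\sigma_j,\\
\Li(1,1,2q-1)+\Li(1,1,q,q-1)&=\zeta_A(1,1,2q-1).
\end{align*}
In the first line we used that either $q\ge3$ or $2=0$ in $\Fq$. In the second, substituting $\sigma_d=\sum_{d>i>j}\ell_i^{1-q}+\ell_j^{1-q}+\sigma_j$ turns the right side into
\[ \zeta_A(2,q-1,1,q-1)+\zeta_A(2,q,q-1)+\zeta_A(2,1,2q-2). \]
The other five tuples in $Q$ have all entries at most $q$. Adding up, we see that $\Li(Q)=0$ is the relation of Theorem \ref{thm: A}. \qed

\end{document}
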